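\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}

\title{Plane Curves of Any Degree in Honeycomb Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Sturmfels showed that a plane cubic whose Berkovich skeleton is a
circle can be put in honeycomb form. We extend this to all degrees and all
residue characteristics: a smooth plane curve tropicalizes to a prescribed
honeycomb of the same degree, in suitable linear coordinates, if and only if
the two have isometric skeleta. We determine which metrics on the honeycomb
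graph come from plane curves, we show that the theorem fails for general smooth
tropical curves, and we solve the original problem for cubics in radicals.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field that is complete for a nontrivial
valuation $\val:K^*\to\R$, with value group $\Lambda$. The characteristics of
$K$ and of its residue field are arbitrary. Fix $d\geq 3$, put
$\Delta=\{m\in\Z_{\geq0}^3: m_1+m_2+m_3=d\}$, and take a ternary form
\[
f(z_1,z_2,z_3)\,=\,\sum_{m\in\Delta}c_m\,z_1^{m_1}z_2^{m_2}z_3^{m_3}
\]
that defines a smooth curve $C\subset\PP^2_K$. Its genus is $g=\binom{d-1}{2}$.

The tropicalization of $f$ is the corner locus in $\R^3/\R\one$ of the function
$X\mapsto\min_m(\val(c_m)+m\cdot X)$, where $\one=(1,1,1)$. A tropical plane
curve of degree $d$ is \emph{smooth} if it is dual to a unimodular triangulation
of $\Delta$. It is a \emph{honeycomb} if this is the standard triangulation,
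whose segments are parallel to the sides of $\Delta$. It is \emph{defined over
$\Lambda$} if its tropical polynomial can be chosen with coefficients in
$\Lambda$. We say that $f$ is in \emph{honeycomb form} if it tropicalizes to a
honeycomb.

The $g$ hexagons of a honeycomb $H$ form a graph $\Sigma(H)$, metrized by lattice
length and called the \emph{skeleton} of $H$. If $f$ tropicalizes to $H$ then,
by \cite{bpr}, the graph $\Sigma(H)$ is isometric to the minimal Berkovich
skeleton $\Sigma(C)$. Our main result, Theorem~\ref{thm:main}, is the converse:
\emph{if $H$ is defined over $\Lambda$ and $\Sigma(H)$ is isometric to
$\Sigma(C)$, then $f\circ M$ tropicalizes to $H$ for some $M\in{\rm GL}(3,K)$.}

For $d=3$, the skeleton is a circle exactly when the $j$-invariant has negative
valuation. Under that hypothesis, and in residue characteristic other than $2$
and $3$, Chan and Sturmfels \cite[Theorem 4]{cs} found a matrix that puts $f$ in
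symmetric honeycomb form. They also described all honeycomb cubics by theta
functions \cite[Theorem 7]{cs}; see \cite{helminck} for related work. For $d=4$,
Chan and Jiradilok \cite[Theorem 3.2]{cj} proved that a curve with skeleton $K_4$
has a plane tropicalization, not necessarily smooth, that retracts onto a $K_4$.
The metric graphs of smooth tropical plane curves, and of honeycombs in
particular, were studied in \cite{bjms}. That work starts from the tropical
curve, whereas here the algebraic curve is given. We know of no earlier result
of the present kind for $d\geq5$. The difficulty is that lines no longer cut out
the canonical class, so it is not clear which divisor class on $\Sigma(C)$ they
give.

Section 2 removes this difficulty. We show that a honeycomb graph of degree
$d\geq4$, with arbitrary edge lengths, has at most one divisor class of degree
$d$ and rank at least two. If it has one, then its edge lengths satisfy explicit
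linear equations.

In Section 3 we construct the matrix $M$. We deduce that the existence of a
honeycomb form depends only on the homeomorphism type of $\Sigma(C)$ and on some
inequalities along its boundary (Corollary~\ref{cor:ineq}). We also prove that
the equations of Section 2 characterize the metrics on the honeycomb graph that
come from smooth plane curves.

Section 4 shows, for each $d\geq4$, that honeycombs cannot be replaced by
arbitrary smooth tropical curves in the main theorem. It then returns to cubics
and answers the question, left open in \cite[\S2]{cs}, whether a symmetric
honeycomb form can be reached by radicals.

\section{Divisors on the Honeycomb Graph}

We first fix notation for a honeycomb $H$. Throughout, $\{i,j,k\}=\{1,2,3\}$,
and $\eps_1,\eps_2,\eps_3$ are the unit vectors. \emph{Side $i$} of $\Delta$ is
$\{m_i=0\}$. The regions of the complement of $H$ are labeled by $\Delta$, and
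the hexagons by its interior points. For $x\in H$, let $\sigma(x)\subset\Delta$
be the set of labels of the regions whose closures contain $x$. An edge or ray
has \emph{type $i$} if $m_i$ is constant on its dual segment. Its direction is
then $\eps_i$. A vertex $x$ is \emph{up} or \emph{down}, with \emph{index}
$n\in\Z^3_{\geq0}$, according as
\[
\sigma(x)=\{n+\eps_i\}_{i=1,2,3}\qquad\text{or}\qquad
\sigma(x)=\{n+\one-\eps_i\}_{i=1,2,3}.
\]
The coordinates of $n$ sum to $d-1$ in the first case and to $d-2$ in the second.
Every bounded edge joins an up vertex to a down vertex.

Let $G$ be the graph underlying $\Sigma(H)$, with its $2$-valent vertices
retained. Its planar dual $G^*$ has a node for each interior point of $\Delta$,
and one more node that stands for all boundary points. A vertex or edge of $G$
is \emph{inner} if all regions adjacent to it are hexagons. The up endpoint of
an inner edge is always inner.

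The down vertex $\kappa_i$ of index $(d-2)\eps_i$ is a \emph{corner}. The corners
divide the outer cycle of $G$ into three closed arcs, and we write $S_i$ for the
arc from $\kappa_j$ to $\kappa_k$. One recovers $H$ from $G$ by attaching
\emph{tentacles}. A ray of type $i$ is attached at each of the $d-2$ up vertices
on $S_i$. At $\kappa_i$ one attaches a bounded segment that forks into rays of
types $j$ and $k$. The point where a tentacle meets $G$ is the \emph{foot} of its
rays. Thus rays of type $i$ have their feet on $S_i$.

Now fix $i$. For $1\leq r\leq d-2$, the \emph{row} $R_{i,r}$ is the set of
$x\in G$ such that $m_i$ takes both values $r-1$ and $r$ on $\sigma(x)$. It is a
zigzag path. We orient all edges not of type $i$ by increasing $X_j-X_k$, where
$j<k$. This makes the rows into directed paths. Removing the two edges of type
$i$ from a hexagon $m$ leaves two directed paths, which run around $m$ in
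opposite senses. The \emph{floor} is the one in $R_{i,m_i}$, and the \emph{roof}
is the other one. The middle vertex of the roof is the down vertex of index
$m-\one+\eps_i$. It is inner exactly when $m_j,m_k\geq2$.

For the rest of this section, $d\geq4$ and $\Gamma$ is the graph $G$ with
arbitrary positive edge lengths. The \emph{roof equations} are the conditions
\begin{equation}\label{eq:roof}
\text{length of the roof of $m$}\;=\;\text{length of the floor of $m$},
\end{equation}
for all $i$ and all hexagons $m$ with $m_j,m_k\geq2$. They do not depend on the
positions of the $2$-valent vertices.

We use the divisor theory of metric graphs \cite{mz}. The coefficient of $x$ in
$\dv(\varphi)$ is the sum of the incoming slopes of $\varphi$ at $x$. A divisor
has rank at least $r$ if, after subtracting any $r$ points, it is equivalent to
an effective divisor. Given effective divisors $E$ and $E'=E+\dv(\varphi)$, and
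$t\in\R$, we set
\begin{equation}\label{eq:Et}
E^t\,=\,E+\dv\bigl(\min(\varphi,t)\bigr).
\end{equation}
This agrees with $E'$ on $\{\varphi<t\}$. On the closed set $\{\varphi\geq t\}$
it is at least $E$, and it is positive at each boundary point of that set. In
particular, $E^t$ is effective.

A \emph{Y} is a connected subgraph of $G$ that meets $S_1$, $S_2$ and $S_3$. An
effective divisor is \emph{blocking} if its support meets every Y. Our first
lemma is the bramble argument of van Dobben de Bruyn and Gijswijt \cite{dg}, in
the metric form of Amini and Kool \cite[\S2]{ak}.

\begin{lemma}\label{lem:exist}
Every divisor of positive rank on $\Gamma$ is equivalent to a blocking divisor.
\end{lemma}

\begin{proof}
Any two Y's intersect. Indeed, by planarity, two disjoint connected subgraphs
meet the outer cycle inside disjoint arcs. But an arc that meets $S_1$, $S_2$
and $S_3$ contains two of the three corners.

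Choose an effective divisor $E$ in the given class that meets as many Y's as
possible, and suppose that it misses one, say $Y_0$. Since the rank is positive,
some effective $E'=E+\dv(\varphi)$ meets $Y_0$. Let $t$ be the minimum of
$\varphi$ on $Y_0$, and let $A=\{\varphi\geq t\}$. Every Y meets $Y_0\subset A$,
so it lies in $A$ or meets $\partial A$. Hence $E^t$ meets every Y that $E$
meets. By maximality $E^t$ misses $Y_0$, so $Y_0$ lies in the interior of $A$.
At a point of $Y_0$ where $\varphi=t$, all outgoing slopes are therefore
nonnegative. They vanish, because $\dv(\varphi)=E'\geq0$ on $Y_0$. As $Y_0$ is
connected, $\varphi$ is constant near $Y_0$. Then $E'$ misses $Y_0$, a
contradiction.
\end{proof}

We next describe the smallest blocking divisors. Let $w$ be a down vertex of
index $n$. A \emph{tripod with center $w$} is a divisor
\[
E\,=\,w+\sum_{i=1}^3\sum_{r=1}^{n_i}x_{i,r}
\]
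for which there are points $m^{i,r}\in\Delta$, $0\leq r\leq n_i$, such that
\[
m^{i,n_i}=n+\one-\eps_i,\qquad (m^{i,r})_i=r,\qquad
\{m^{i,r},m^{i,r-1}\}\subseteq\sigma(x_{i,r}).
\]
Its degree is $d-1$. We call the lattice path $m^{i,n_i},\ldots,m^{i,0}$
\emph{leg $i$}. Each step of leg $i$ lowers $m_i$ and raises $m_j$ or $m_k$, so
the leg stays in
\[
Q_i\,=\,\{m\in\Delta:\ m_i\leq n_i,\ m_j>n_j,\ m_k>n_k\}.
\]
This has three consequences.
\begin{enumerate}
\item[(a)] The legs are disjoint, and each meets the boundary of $\Delta$ only
at its end. So their segments form a tree $\mathcal T$ in $G^*$.
\item[(b)] A segment of the triangulation that joins two different legs is a
side of the triangle $\sigma(w)$. Indeed, if $m\in Q_i$ is adjacent to
$m'\in Q_j$, then $m'=m+\eps_i-\eps_j$ with $m_i=n_i$ and $m_j=n_j+1$.
\item[(c)] For $1\leq r\leq n_i$, the only point of $E$ on $R_{i,r}$ is
$x_{i,r}$. Indeed, if $x$ is $w$ or belongs to another leg, then $m_i$ takes a
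value above $n_i$ on $\sigma(x)$.
\end{enumerate}

\begin{lemma}\label{lem:tripod}
A blocking divisor $E$ has degree at least $d-1$. If its degree is $d-1$, then
it is a tripod.
\end{lemma}

\begin{proof}
Form a bipartite graph by joining each point $x$ in the support of $E$ to the
elements of $\sigma(x)\subset\Delta$. We claim that one of its components
contains points on all three sides of $\Delta$. This is the fact that the game
of Y has no draws, and we recall the proof by Sperner's labeling
(cf.~\cite{hms}).

If the claim fails, color each $m\in\Delta$ by the least $i$ such that its
component misses side $i$. Side $i$ uses only the colors $j$ and $k$, and its
two ends have different colors. Let $B$ be the union of the closed edges and
rays of $H$ that separate regions of different colors. It avoids $E$, and it has
an odd number of rays of each type. A vertex that sees all three colors lies on
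exactly one edge or ray separating the colors $j$ and $k$. Any other vertex lies
on none or on two. So, in each component of $B$, the number of rays of type $i$
has the same parity as the number of three-colored vertices. Some component
therefore has rays of all three types. It meets $G$ in a connected subgraph
containing their feet. This is a Y that avoids $E$, which proves the claim.

Using a spanning tree, we find a node $u$ of the bipartite graph and paths from
$u$ to the three sides that are disjoint apart from $u$. Each coordinate varies
by at most one on $\sigma(x)$, so a path from $m$ to side $i$ uses at least
$m_i$ points of $E$. If $u\in\Delta$ then $\deg(E)\geq d$. Otherwise
\[
\deg(E)\,\geq\,1+\sum_{i=1}^3\,\min_{m\in\sigma(u)}m_i .
\]
The sum is $d-2$ if $u$ is a down vertex, and it is $d-1$ in all other cases.
If $\deg(E)=d-1$, then $u$ is a down vertex and every estimate is an equality.
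The three paths then exhibit $E$ as a tripod with center $u$.
\end{proof}

\begin{lemma}\label{lem:unique}
Two equivalent blocking divisors of degree $d-1$ are equal.
\end{lemma}

\begin{proof}
Let them be $E$ and $E'=E+\dv(\varphi)$, and suppose that $\varphi$ is not
constant. Choose $t$ strictly between its extreme values so that
$\{\varphi=t\}$ is finite and contains no vertex. Each Y meets this level set,
or lies in $\{\varphi>t\}$, or lies in $\{\varphi<t\}$. In every case it meets
the divisor $E^t$ of \eqref{eq:Et}. By Lemma~\ref{lem:tripod}, $E^t$ is a tripod.
Hence the points of the level set lie on distinct edges whose duals belong to
the tree $\mathcal T$. By planar duality, removing these points leaves $\Gamma$
connected. This contradicts the choice of $t$.
\end{proof}

Now let $D$ be a divisor of degree $d$ and rank at least two. By
Lemmas~\ref{lem:exist} and~\ref{lem:unique}, each $p\in\Gamma$ determines a unique
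blocking divisor
\[
E_p\,\sim\,D-p,
\]
and this is a tripod. We shall recover $D$ by following $E_p$ as $p$ moves.

The map $p\mapsto E_p$ is continuous, since its graph is closed in the compact
space $\Gamma\times{\rm Sym}^{d-1}\Gamma$. It is also piecewise affine. To see
this, let $(p,x_1,\ldots,x_{d-1})$ range over a product of open edges and
vertices. Whether $\sum x_a$ is blocking depends only on the product. The
Abel--Jacobi map is affine on the product, so the condition $p+\sum x_a\sim D$
cuts out finitely many convex polyhedra. In the blocking case these have finite
fibers over $p$, so they are points or segments. Thus finitely many points cut
each edge into open \emph{pieces} with the following property: while $p$ crosses
a piece at unit speed, each point of $E_p$ rests at a vertex or has constant
velocity inside an open edge.

On a piece, let $\nu(e)$ be the sum of the velocities of the points of $p+E_p$
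inside the oriented edge $e$. The Abel--Jacobi image of $p+E_p$ is constant, so
$\nu$ sums to zero around every cycle of $G$. In other words, $\nu$ is a
circulation on $G^*$.

When $E_p$ has a single point on the row $R_{i,r}$, we denote it by
$x_{i,r}(p)$.

\begin{lemma}\label{lem:motion}
Let $e$ be an inner edge of type $k$, with up endpoint $v$ and down endpoint
$w$. Then $w$ is a point of $E_v$. If $w$ is inner, with index $n$, then $E_p$
is a tripod with center $w$ for all $p\in e$. In that case, as $p$ moves along
$e$,
\begin{itemize}
\item the points $x_{k,r}(p)$ with $r\leq n_k$ do not move;
\item for $i\neq k$, the points $x_{i,r}(p)$ with $r\leq n_i$ move along their
rows with the same velocity as $p$, in the orientation attached to $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ lie in a piece of $e$, and choose a center and legs for $E_p$. The
circulation $\nu$ is supported on $\mathcal T\cup\{e^*\}$, where $e^*$ is dual to
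$e$. Call the piece \emph{bad} if $E_p$ has a point in the interior of $e$, and
\emph{good} otherwise.

On a good piece we have $\nu(e)\neq0$. So $e^*\notin\mathcal T$, and both ends
of $e^*$ lie on legs. These legs are different, because adjacent points of one
leg are consecutive on it. By (b), the center is $w$. The only cycle in
$\mathcal T\cup\{e^*\}$ consists of $e^*$ and the legs $i$ and $j$. Hence the
points on leg $k$ are at rest. The only moving points on the hexagon $m^{i,r}$
are $x_{i,r}$ on its floor and $x_{i,r+1}$ on its roof, where $x_{i,n_i+1}$
means $p$. Summing $\nu$ around this hexagon shows that they have the same
velocity. So $E_p$ moves as asserted on good pieces.

On a piece of either kind, $E_p$ meets $e$. By continuity we conclude:
\begin{equation}\label{eq:meets}
\text{$E_p$ meets every closed inner edge that contains $p$.}
\end{equation}

Now consider a bad piece, and let $q$ be the point of $E_p$ inside $e$. It
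belongs to a leg, so by (c) there is a row $R\supset e$ that misses $E_p-q$. We
claim that each inner endpoint $u$ of $e$ satisfies
\begin{equation}\label{eq:far}
|up|+|uq|\,>\,|e|,
\end{equation}
where lengths are measured along $e$. If not, then $p+q\sim u+q'$ for some
$q'\in e\setminus\{u\}$. Every Y through $q$ contains $e$, so $E_p-q+q'$ is
blocking, and hence equals $E_u$. The row $R$ contains a second edge at $u$.
This edge is inner and it misses $E_u$, contrary to \eqref{eq:meets}. The claim
follows.

On a bad piece $e^*$ lies in $\mathcal T$, so $\nu=0$ and $|vp|+|vq|$ is
constant. If the piece adjacent to $v$ were bad, then letting $p$ tend to $v$
would show that this constant is at most $|e|$. That violates \eqref{eq:far},
since $v$ is inner. So this piece is good, and $w\in E_v$ by continuity.

If $w$ is also inner, there are no bad pieces at all. Indeed, the left sides of
\eqref{eq:far} for $u=v$ and $u=w$ add up to $2|e|$. Being a tripod with center
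$w$ is a closed condition, so the remaining assertions extend from the pieces
to all of $e$.
\end{proof}

The next theorem is the main result of this section. It is a tropical analogue
of the uniqueness of the $g^2_d$ on a smooth plane curve.

\begin{theorem}\label{thm:net}
Let $d\geq4$, and let $\Gamma$ be any metric on the honeycomb graph $G$. Then
$\Gamma$ has at most one divisor class of degree $d$ and rank at least two. If
it has one, then it satisfies the roof equations \eqref{eq:roof}.
\end{theorem}

\begin{proof}
For $d=4$ there are no roof equations, and the class is canonical by the
Riemann--Roch theorem. Let $d\geq5$, so that inner down vertices exist. Fix one,
say $w$ of index $n$, and fix $i$. Then $w$ is the middle vertex of the roof of
the hexagon $m=n+\one-\eps_i$. Say the roof runs from $v'$ to $v''$ and the floor
runs from $w'$ to $w''$. The up vertices $v'$ and $v''$ are inner, so $v'w'$ and
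$v''w''$ are inner edges of type $i$. Lemma~\ref{lem:motion} gives $w'\in E_{v'}$
and $w''\in E_{v''}$. By (c), this means
\[
x_{i,n_i}(v')=w'\qquad\text{and}\qquad x_{i,n_i}(v'')=w''.
\]
As $p$ traverses the roof, $x_{i,n_i}(p)$ thus traverses the floor, with the
same velocity. This proves \eqref{eq:roof}, and every roof equation arises in
this way.

We show by induction on $n_i$ that the points $x_{i,r}(w)$, $r\leq n_i$, depend
only on the metric and not on $D$. The point $x_{i,r}(w)$ is obtained from
$x_{i,r}(v')$ by advancing the distance $|v'w|$ along the row. For $r=n_i$ we
know that $x_{i,r}(v')=w'$. Suppose that $1\leq r<n_i$. The index of $w'$ is
$n-\eps_i+\eps_j$ or $n-\eps_i+\eps_k$, so $w'$ is inner.
Lemma~\ref{lem:motion}, applied to the edge $v'w'$, gives
$x_{i,r}(v')=x_{i,r}(w')$. This point is determined by induction. Hence the
metric determines $E_w$, and with it the class of $D\sim w+E_w$.
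\end{proof}

\section{Honeycomb Coordinates}

We now pass from graphs to curves. Let $\tau:C^{an}\to\Sigma(C)$ be the
retraction. For a finite set $P\subset C(K)$, let $\Sigma(C,P)$ be the union of
$\Sigma(C)$ and the infinite paths from it toward the points of $P$. We need
three known facts.
\begin{enumerate}
\item[(F1)] If $\phi\in K(C)^*$ has its zeros and poles in $P$, then $\val(\phi)$
factors through the retraction onto $\Sigma(C,P)$. On that graph it is piecewise
affine, its outgoing slopes sum to zero at each point, and its slope on the ray
toward a point of $P$ is the order of $\phi$ there
\cite[Theorem 5.15]{bpr2}.
\item[(F2)] The map $\tau_*$ on divisors preserves linear equivalence and does
not decrease rank \cite{baker,ab}.
\item[(F3)] If $f$ tropicalizes to a smooth tropical curve $T$, then $C$ meets
the coordinate lines in a set $P$ of $3d$ points, and tropicalization maps
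$\Sigma(C,P)$ isometrically onto $T$ \cite[\S5]{bpr}.
\end{enumerate}

The new coordinate lines will be three secants of $C$. We control their
remaining intersection points by the rigidity of a divisor on the skeleton, a
device used for quartics in \cite{cj}.

\begin{theorem}\label{thm:main}
Let $C=V(f)$ be a smooth plane curve of degree $d\geq3$, and let $H$ be a
honeycomb of degree $d$ defined over $\Lambda$. There is a matrix
$M\in{\rm GL}(3,K)$ such that $f\circ M$ tropicalizes to $H$ if and only if
$\Sigma(C)$ and $\Sigma(H)$ are isometric.
\end{theorem}

\begin{proof}
Necessity follows from (F3). For the converse, let $D_i$ be the sum of the feet
of the $d$ rays of type $i$ in $H$. Then
\[
D_i\,=\,\kappa_j+\kappa_k+D_i^\circ,
\]
where $D_i^\circ$ is the sum of the $d-2$ up vertices on $S_i$. By the balancing
condition, the function $X_i-X_j$ on $\Sigma(H)$ has divisor $D_i-D_j$. So
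$D_1\sim D_2\sim D_3$.

We first identify $\Sigma(H)$ with $\Sigma(C)$ so that its vertices are points of
type $2$ in $C^{an}$, and so that line sections of $C$ retract into the class of
the $D_i$. For $d\geq4$, every isometry has these properties. The first holds
because trivalent points of $\Sigma(C)$ have type $2$ and the edge lengths of
$H$ lie in $\Lambda$. For the second, choose a smooth plane curve that
tropicalizes to $H$. It exists because forms with prescribed coefficient
valuations are Zariski dense. By (F2) and (F3) for this auxiliary curve, $D_i$
has rank at least two. So does the retraction of a line section of $C$, and the
two classes agree by Theorem~\ref{thm:net}.

For $d=3$, write $\Sigma(C)=\R/\ell\Z$, with type $2$ points $\Lambda/\ell\Z$.
Two divisors of equal degree are equivalent when they have the same sum. Start
with an isometry that sends the vertices into $\Lambda/\ell\Z$. Rotating it by
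$\theta\in\Lambda$ adds $3\theta$ to the sum of $D_i$. Since $\Lambda$ is
divisible, some rotation gives the required class.

Next, $D_i^\circ$ is the only effective divisor in its class. Its points are
$2$-valent, and they separate distinct hexagons from the outer face. The
corresponding edges of $G^*$ form a star, so the complement of $D_i^\circ$ is
connected. Suppose that $D_i^\circ+\dv(\varphi)\geq0$. The set where $\varphi$
is minimal has its boundary in the support of $D_i^\circ$, and it has no
isolated points. So it is the whole graph, and $\varphi$ is constant.

Let $\lambda_i\in\Lambda$ be the length of the bounded segment of the tentacle
at $\kappa_i$. Choose an open disc in $C^{an}\setminus\Sigma(C)$ attached at
$\kappa_i$. In it, choose two $K$-points $P_{ij}$ and $P_{ik}$ whose paths to
$\kappa_i$ share a segment of length exactly $\lambda_i$. Let $y_i$ be a nonzero
linear form that vanishes at $P_{ji}$ and $P_{ki}$. Then
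$\tau_*\dv(y_i)-\kappa_j-\kappa_k$ is effective and equivalent to $D_i^\circ$.
Therefore
\[
\tau_*\dv(y_i)\,=\,D_i\qquad\text{for } i=1,2,3.
\]
It follows that $y_1y_2y_3$ vanishes on a set $P$ of $3d$ distinct points of $C$.
Moreover, our identification extends to an isometry $\Sigma(C,P)\cong H$ under
which the zeros of $y_i$ correspond to the rays of type $i$.

By (F1) and the balancing condition, $\val(y_i/y_j)-(X_i-X_j)$ is a harmonic
function on $H$ with slope zero on every ray. By the maximum principle it is
constant. Evaluating at a corner shows that the constant lies in $\Lambda$. After
scaling the $y_i$, all these constants vanish. Then, by (F1), the image of
$C^{an}\setminus P$ under $(\val y_1,\val y_2,\val y_3)$ is $H$.

The forms $y_i$ are linearly independent, since $H$ is not contained in a
tropical line. In these coordinates the equation of $C$ has corner locus $H$.
The complement of $H$ has one region for each point of $\Delta$, so the dual
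triangulation uses all of $\Delta$ and is the standard one.
\end{proof}

By (F3), every system of coordinates with tropicalization $H$ arises from this
construction. Up to a common scalar, such a system amounts to a suitable
isometry, the six points $P_{ij}$, and two scalars of valuation zero. This
describes, for each $H$, the set of matrices whose study was proposed in
\cite[\S2]{cs}. That set is open. So if $f$ is defined over any nontrivially
valued field $K_0$, and $K$ is the completion of $\overline{K_0}$, then $M$ can
be chosen over $\overline{K_0}$.

To test whether $C$ has some honeycomb form, there are no equations to check.
Let $d\geq4$ and suppress the $2$-valent vertices of $G$. The bounded faces
along the outer cycle become three \emph{triangles}, at the corners, and
$3(d-4)$ \emph{pentagons}. Each of them has a single outer edge.

\begin{corollary}\label{cor:ineq}
A smooth plane curve $C$ of degree $d\geq4$ can be put in honeycomb form if and
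only if there is a homeomorphism $G\cong\Sigma(C)$ under which
\begin{enumerate}
\item in each triangle, the outer edge is longer than the other two together;
\item in each pentagon, the lengths $\ell_1,\ell_2,\ell_3,\ell_4$ of the
consecutive inner edges satisfy $\ell_4<\ell_1+\ell_2$ and $\ell_1<\ell_3+\ell_4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Positive lengths on the edges of $G$ come from a honeycomb exactly when every
hexagon closes up (cf.~\cite[\S4]{bjms}). For consecutive side lengths
$\ell_1,\ldots,\ell_6$, this says
\begin{equation}\label{eq:close}
\ell_1+\ell_2=\ell_4+\ell_5\qquad\text{and}\qquad\ell_2+\ell_3=\ell_5+\ell_6 .
\end{equation}
In a pentagon we get $\ell_5=\ell_1+\ell_2-\ell_4$ and
$\ell_6=\ell_3+\ell_4-\ell_1$. In a triangle with inner edges $\ell_1,\ell_2$,
the outer edge has length $\ell=\ell_1+\ell_2+\ell_3+\ell_6$. So (1) and (2) are
necessary.

Conversely, $\Sigma(C)$ satisfies the roof equations, by (F2) and
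Theorem~\ref{thm:net}. For a hexagon with no outer edge, they give
\eqref{eq:close}. For a pentagon, they say that the outer edge has length
$\ell_2+\ell_3$. By (2) we can divide it into parts $\ell_5,\ell_6$ as above. By
(1) we can divide the outer edge of a triangle into parts $\ell_4=\ell_1$,
$\ell_5=\ell_2$ and $\ell_3=\ell_6=(\ell-\ell_1-\ell_2)/2$. All these lengths lie
in $\Lambda$, so Theorem~\ref{thm:main} applies.
\end{proof}

The outer edges of the triangles, and the edges $\ell_1$ and $\ell_4$ of the
pentagons, occur in no roof equation. The next result therefore shows that the
inequalities in Corollary~\ref{cor:ineq} are not automatic. It also identifies
the tropicalization of the locus of plane curves \cite[\S3]{bjms} inside the
cone of metrics on $G$.

\begin{theorem}\label{thm:locus}
Let $d\geq4$, and let $\Gamma$ be a metric on $G$ with edge lengths in $\Lambda$.
The following are equivalent:
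\begin{enumerate}
\item $\Gamma$ is the skeleton of a smooth plane curve of degree $d$ over $K$;
\item $\Gamma$ has a divisor of degree $d$ and rank at least two;
\item $\Gamma$ satisfies the roof equations.
\end{enumerate}
\end{theorem}

\begin{proof}
By (F2) and Theorem~\ref{thm:net}, only (3)$\Rightarrow$(1) remains. Regard $G$
as a trivalent graph with $N=3g-3$ edges, and let $L\subset\R^N$ be the solution
space of the roof equations. These equations express the outer edge of each
pentagon through inner edges. In each of the $\binom{d-4}{2}$ hexagons with no
outer edge, \eqref{eq:close} expresses the two roof edges for $i=1$ through the
other four edges. Treating these hexagons in order of increasing $m_1$, we find
\[
\dim L\,\leq\,N-3(d-4)-(d-4)(d-5)\,=\,g+3d-9\,=:\,s .
\]
The locus of smooth plane curves in $\mathcal M_g$ is irreducible of dimension
$\binom{d+2}{2}-9=s$, because the plane embedding of such a curve is unique up
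to ${\rm PGL}(3)$.

Let $C_0$ be the stable curve over the residue field with rational components
and dual graph $G$. Choose an \'etale chart $U$ of $\overline{\mathcal M}_g$ over
the valuation ring, with a point representing $C_0$. The points of $U_K^{an}$
reducing to it form an open unit polydisc $\mathbb D$, whose coordinates $t_e$
are smoothing parameters of the nodes \cite[\S1]{dm}. A $K$-point of $\mathbb D$
with all $t_e\neq0$ gives a curve with skeleton $G$ and edge lengths $\val(t_e)$.

Let $\mathcal P\subset U_K$ be the constructible locus of smooth plane curves.
Its closure $\overline{\mathcal P}$ has pure dimension $s$, and
$\overline{\mathcal P}\setminus\mathcal P$ lies in a closed set $\mathcal B$ of
smaller dimension. Let $Z$ be the part of
$\overline{\mathcal P}{}^{an}\cap\mathbb D$ where all $t_e\neq0$. The $K$-points
of $\mathcal P$ are dense in $Z$. Since (1) implies (3), we get
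$\val(Z)\subset L$.

Choose monomial coordinates $u_a,v_b$ on the torus of the $t_e$ so that $L$ is
given by $\val(v_b)=0$ for all $b$. Choose a polytope
$\Pi\subset L\cap\R_{>0}^N$, defined over $\Lambda$ and with rational slopes, that
contains the length vectors of $\Gamma$ and of some honeycomb defined over
$\Lambda$. Then $W=\{u:\val(u)\in\Pi\}$ is an irreducible affinoid of dimension
$\dim L$. For small positive $\delta\in\Lambda$, the affinoid
$W\times\{v:|\val(v_b)|\leq\delta\text{ for all }b\}$ lies in $\mathbb D$. Its
intersection $Z'$ with $Z$ is a nonempty closed analytic subset of dimension
$s$. On $Z'$ we have $\val(v_b)=0$, so the morphism of affinoids $Z'\to W$ has
empty relative boundary. Such a morphism is finite
\cite[Corollary 2.5.13]{berk}. Hence $\dim L=s$, and $Z'\to W$ is surjective.

The image of $Z'\cap\mathcal B^{an}$ is a proper closed analytic subset of $W$.
So it does not contain the affinoid subdomain on which $\val(u)$ is the length
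vector of $\Gamma$. A $K$-point of that subdomain outside this image lifts to a
point of $\mathcal P$ with skeleton $\Gamma$.
\end{proof}

\section{Other Triangulations and Symmetric Cubics}

Fact (F3) holds for every smooth tropical curve, with its skeleton obtained by
removing all tentacles. One might hope that Theorem~\ref{thm:main} is equally
general. It is not.

\begin{proposition}\label{prop:fail}
For every $d\geq4$ there are a smooth plane curve $C=V(f)$ of degree $d$ and a
smooth tropical curve $T'$ of degree $d$, defined over $\Lambda$, such that their
skeleta are isometric but no $f\circ M$ tropicalizes to $T'$.
\end{proposition}

\begin{proof}
Subdivide the triangle $\Delta$ stellarly at $(1,1,d-2)$. The point $(d-2,1,1)$
is interior to the resulting triangle over side $3$. Subdivide stellarly at this
point, and then at all remaining lattice points. We obtain a regular unimodular
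triangulation in which all points of side $i$ are joined to one interior point
$q_i$, for each $i$. Let $h\in\Lambda^\Delta$ be a height vector inducing it.
Choose $f$ with $C$ smooth and $\val(c_m)=h_m$, and let $T$ be its
tropicalization.

The edges of $T$ dual to the segments from $q_i$ to side $i$ form a path. Its
intermediate vertices carry rays, so they are $2$-valent in the skeleton. By
unimodularity, $X_j-X_k$ is monotone with slope $\pm1$ along this path. Now vary
$h_m$ slightly, where $m$ lies on side $i$ and is not a vertex of $\Delta$. Only
two intermediate vertices of the path move, so its lattice length does not
change. Hence the skeleton keeps its isometry type. Doing this for all such $m$,
we obtain a box of dimension $3(d-1)\geq9$ in $\R^\Delta/\R(1,\ldots,1)$ whose
tropical curves are smooth and have skeleton $\Sigma(C)$.

The ${\rm PGL}(3)$-orbit of $f$ has dimension at most $8$. By the Bieri--Groves
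theorem \cite[\S3.3]{ms}, the valuation vectors of its points in the torus lie
in a polyhedral complex of dimension at most $8$. Some $\Lambda$-point $h'$ of
the box avoids this complex. A smooth tropical curve determines its height
vector up to a constant, so we may take $T'$ to be the curve of $h'$.
\end{proof}

The same count applies to any triangulation whose skeleta form a family of
dimension less than $g+3d-9$. We do not know whether Theorem~\ref{thm:main}
extends to all triangulations for which this dimension is attained.

Finally we return to cubics. The normal form in \cite[\S2]{cs} is
\begin{equation}\label{eq:sym}
a\sum_i z_i^3\,+\,b\sum_{i\neq j}z_i^2z_j\,+\,z_1z_2z_3,
\qquad \val(a)>2\val(b)>0 .
\end{equation}
It is found there by fixing $a$ and solving an equation of degree $12$ for $b$,
and it is asked whether radicals would suffice. They do, if one perturbs the
Hesse form instead.

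\begin{proposition}\label{prop:rad}
Let $K_0\subset K$ be a subfield of characteristic other than $2$ and $3$, with
any residue characteristic. Let $f$ be a smooth cubic over $K_0$ with
$\val(j(f))<0$. Then $f\circ M$ is proportional to a cubic \eqref{eq:sym} for some
matrix $M$ whose entries can be expressed in radicals over $K_0$.
\end{proposition}

\begin{proof}
The Hesse cubic $F=z_1z_2z_3+\eta(z_1^3+z_2^3+z_3^3)$ has $j$-invariant $j(f)$
when
\[
\eta^3(1+27\eta^3)^3+j(f)^{-1}(1-216\eta^3)^3\,=\,0 ;
\]
see \cite{ad}. The Newton polygon gives a root $\eta\neq0$ with $\val(\eta)>0$.
For this root, $f\circ M_0$ is proportional to $F$ for some matrix $M_0$. As in
\cite{cs}, we use the inflection points. They are expressible in radicals,
because the automorphism group of their configuration is solvable of order
$432$ \cite{ad}. Those of $F$ involve only cube roots of unity. The matrix $M_0$
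matches the two sets, and four of the points determine it up to a scalar. So
$M_0$ and $\eta$ can be taken in radicals over $K_0$.

Let $t=\sqrt{-\eta}$, and substitute $z_i\mapsto z_i+t(z_j+z_k)$. This has
determinant $(1+2t)(1-t)^2\neq0$, and it turns $F$ into
\[
-2t^5\sum_i z_i^3+(t+t^2+t^3)(1-3t^2)\sum_{i\neq j}z_i^2z_j
+(1+3t^2+2t^3-18t^4)\,z_1z_2z_3 .
\]
The last coefficient has valuation zero. Dividing by it gives \eqref{eq:sym},
with $\val(b)=\val(t)>0$ and $\val(a)\geq5\val(t)$.
\end{proof}

\end{document}
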